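\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\pos}[2]{\lVert #1\rVert_{#2}}
\newcommand{\MA}[1]{MA_{\omega_1}(\sigma\text{-}#1\text{-linked})}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}

\title{Inseparable families and the exact strength of a finitization of CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

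\begin{document}
\begin{abstract}
Cruz Chapital derived the capturing axiom $FCA^\Delta$ from CH, and he obtained an $\omega$-inseparable almost disjoint family coding all $\omega_1$-like orders from either CH or $\clubsuit$. We find necessary and sufficient hypotheses for both theorems. The axiom $FCA^\Delta$ holds if and only if every countable product of finite sets contains $\omega_1$ functions with no common eventually different function in that product. In particular, it follows from $\non(\mathcal M)=\omega_1$. The almost disjoint family exists if and only if $CA^\emptyset$ holds, if and only if $\MA{k}$ fails for every $k$. This solves three problems of Cruz Chapital.
\end{abstract}
\maketitle

Let $\mathcal L_0,\dots,\mathcal L_{n-1}$ be families of subsets of a countable set such that members of different families have finite intersection. They form an \emph{$n$-gap} if $\bigcap_{i<n}c(i)$ is infinite whenever each $c(i)$ almost contains all members of $\mathcal L_i$. If every $(\mathcal L_i,\subseteq^*)$ has order type $\omega_1$, we speak of an \emph{$\omega_1$-$n$-gap}.

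Hausdorff built an $\omega_1$-$2$-gap in $ZFC$. Avil\'es and Todor\v{c}evi\'c, who introduced $n$-gaps in \cite{AT}, showed that fragments of Martin's axiom exclude such examples for $n\geq3$. In \cite{Cruz}, Cruz Chapital produced them from the construction schemes of \cite{Tod}. He split the capturing property of a scheme, which is available under $\Diamond$ \cite{Tod} and after adding $\omega_1$ Cohen reals \cite{KL}, into a $\Delta$-part and a $\rho$-part. He proved that CH implies $FCA^\Delta$ and that $\clubsuit$ implies $CA^\rho$. From either axiom he obtained an $\omega$-inseparable almost disjoint family which codes every $\omega_1$-like order, and hence $\omega_1$-$n$-gaps for all $n$. Here we prove the following.
\begin{itemize}
\item $FCA^\Delta$ is equivalent to its version with partitions, to its weakening $FCA^\emptyset$, and to a statement about cardinal invariants which follows from $\non(\mathcal M)=\omega_1$. The axiom $CA^\Delta$ also follows from $\non(\mathcal N)=\omega_1$.
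\item For $3\leq n\leq\omega$, an $n$-inseparable family coding all $\omega_1$-like orders exists exactly when $\MA{k}$ fails for all $2\leq k<n$. The same condition characterizes $CA^\emptyset_n$. This answers Problems 9.3, 9.4 and 9.5 of \cite{Cruz} affirmatively.
\end{itemize}
Both results rest on one theorem of $ZFC$, which writes an arbitrary tower of partial functions into a scheme of a prescribed type. We do not weaken the hypothesis $\clubsuit$ for $CA^\rho$, but we show that CH cannot replace it.

Several ingredients have precedents. Guzm\'an \cite{Guz} spread a nonmeager set along an almost disjoint family to obtain Sierpi\'nski's onto mapping principle, and Lemma \ref{spread} adapts that idea. Guessing on long blocks is familiar from the combinatorics of the meager ideal \cite{BJ}. Reaching a forcing axiom through $\mathfrak p>\omega_1$ and $\sigma$-centeredness is the strategy of Todor\v{c}evi\'c and Veli\v{c}kovi\'c \cite{TV}; see also Peng \cite{Peng}. Chains in reduced products of finite trees are central in \cite{MS}. For other work on the existence and preservation of multiple gaps, see \cite{GN}.

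\emph{Section \ref{secgaps}} states the theorem on almost disjoint families, and \emph{Section \ref{secaxioms}} states the theorems on capturing axioms. In \emph{Section \ref{secAD}}, we reduce the former to the latter. In \emph{Section \ref{sectowers}}, we build schemes from towers. \emph{Sections \ref{secdelta}}, \emph{\ref{secempty}} and \emph{\ref{secrho}} treat $\Delta$-, $\emptyset$- and $\rho$-capturing respectively. \emph{Section \ref{secopen}} lists what remains open.

\section{Notation}
We mostly follow \cite{Cruz}. A set $F$ of ordinals is identified with its increasing enumeration, which explains the notation $F(a)$ and $F[A]$. The symbol $\sqsubseteq$ means ``is an initial segment of''. ``Almost all'' means ``all but finitely many''. Partial functions are identified with their graphs. A $\Delta$-system with root $R$ is \emph{root-tail-tail} if its tails $D\setminus R$ lie above $R$ and, of any two tails, one lies entirely below the other. The meager and null ideals are $\mathcal M$ and $\mathcal N$. A sequence $\eta_0\leq\eta_1\leq\cdots$ of ordinals below $\xi$ is \emph{cofinal} in $\xi$ if every $\eta<\xi$ is at most some $\eta_i$; here $\xi$ may be a successor.

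A subset of a partial order is \emph{$k$-linked} if any $k$ of its elements have a common lower bound. $\MA{k}$ is Martin's axiom for $\omega_1$ dense sets, restricted to countable unions of $k$-linked sets. It becomes weaker as $k$ grows.

\section{Inseparable families and multiple gaps}\label{secgaps}
All our almost disjoint (AD) families have size $\omega_1$ and live on a countable set. Such a family is \emph{$n$-inseparable} if any $n$ pairwise disjoint uncountable subfamilies form an $n$-gap. Splitting one of the subfamilies shows that this property passes from $n+1$ to $n$. The family is \emph{$\omega$-inseparable} if it is $n$-inseparable for all $2\leq n<\omega$. It is \emph{Jones} if no countable subfamily forms a $2$-gap with a disjoint uncountable one.

A partial order is \emph{$\omega_1$-like} if it is well-founded, has size $\omega_1$, and each element has countably many predecessors.

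\begin{definition}[\cite{Cruz}]\label{codes}
An AD family \emph{codes} a partial order $X$ if it can be indexed as $\langle A_x\rangle_{x\in X}$ so that, for some sets $\langle T_x\rangle_{x\in X}$:
\begin{enumerate}[label=$(\alph*)$]
\item $A_x\subseteq T_x$;
\item $A_y\subseteq^*T_y\setminus T_x$ whenever $y\not\leq x$;
\item $T_x\cap T_y=^*T_{\inf(x,y)}$ whenever the infimum exists;
\item $T_x\setminus\bigcup_{z\in Z}T_z=^*A_x$ whenever $\{y:y<x\}$ is the downward closure of a finite set $Z$;
\item $T_x\cap T_y=^*\emptyset$ whenever $x$ and $y$ have no common lower bound.
\end{enumerate}
\end{definition}

The next theorem is the optimal form of \cite[Theorem 2.4]{Cruz}. For finite $n$, its first clause just says that $\MA{(n-1)}$ fails.

\begin{theorem}\label{mainAD}
The following are equivalent for $3\leq n\leq\omega$.
\begin{enumerate}
\item $\MA{k}$ fails whenever $2\leq k<n$.
\item Some $n$-inseparable Jones AD family codes every $\omega_1$-like order.
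\item There is an $n$-inseparable AD family.
\item There is an $\omega_1$-$(k+1)$-gap whenever $2\leq k<n$.
\end{enumerate}
\end{theorem}

The \emph{stick principle}, a consequence of both CH and $\clubsuit$, provides $\omega_1$ infinite subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ contains one of them.

\begin{corollary}\label{stick}
The statements in Theorem \ref{mainAD} hold for $n=\omega$ under each of the following: $\mathfrak p=\omega_1$, $\add(\mathcal N)=\omega_1$, the stick principle.
\end{corollary}
\begin{proof}
Every $\sigma$-centered order is $\sigma$-$k$-linked for all $k$, and so is amoeba forcing. Hence $\MA{k}$ implies $\mathfrak p>\omega_1$ and $\add(\mathcal N)>\omega_1$. Applied to the $\sigma$-centered order of finite partial functions from $\omega_1$ to $2$, it gives an uncountable set containing none of $\omega_1$ given infinite sets.
\end{proof}

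\section{Capturing axioms and cardinal invariants}\label{secaxioms}
A \emph{type} is a sequence $\tau=\langle m_k,n_{k+1},r_{k+1}\rangle_{k\in\omega}$ of triples of natural numbers with $m_0=1$, $n_{k+1}\geq2$, $r_{k+1}<m_k$ and $m_{k+1}=r_{k+1}+n_{k+1}(m_k-r_{k+1})$. It is \emph{good} if each $r$ equals $r_k$ for infinitely many $k$. A partition $\Part$ of $\omega$ is \emph{compatible} with $\tau$ if, for each $r$, every $P\in\Part$ contains infinitely many such $k$.

A \emph{construction scheme} of type $\tau$ over a set $X$ of ordinals is a cofinal family $\F=\bigcup_k\F_k$ of finite subsets of $X$, where the members of $\F_k$ have size $m_k$, such that:
\begin{enumerate}[label=(\roman*)]
\item $E\cap F\sqsubseteq E,F$ for all $E,F\in\F_k$;
\item each $F\in\F_l$ with $l\geq1$ is the union of a $\Delta$-system $F_0,\dots,F_{n_l-1}\in\F_{l-1}$ whose root $R(F)$ has size $r_l$, and $R(F)<F_0\setminus R(F)<\dots<F_{n_l-1}\setminus R(F)$.
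\end{enumerate}
Thus the \emph{piece} $F_i$ is $F[\ran e^i_l]$, where $e^i_l:m_{l-1}\to m_l$ is given by
$$e^i_l(b)=\begin{cases}b&\text{if }b<r_l,\\ b+i(m_{l-1}-r_l)&\text{otherwise.}\end{cases}$$
An increasing union of schemes is a scheme. We use the following basic facts from \cite{Tod} and \cite[Section 3]{Cruz}. Here $\F$ is a scheme over an infinite set $X$, and $\rho(\alpha,\beta)$ is the least $k$ such that some member of $\F_k$ contains both $\alpha$ and $\beta$.
\begin{enumerate}[label=(S\arabic*)]
\item A set $F$ of size $m_k$ carries a unique scheme $\F(F)$, obtained by repeatedly taking pieces. If $F\in\F$, then $\F(F)=\{E\in\F:E\subseteq F\}$. Each finite subset of $X$ lies in a member of $\F_k$ for almost all $k$, and each point does so for all $k$.
\item For $\alpha\in F\in\F_k$, put $(\alpha)_k=F\cap(\alpha+1)$ and $\pos{\alpha}{k}=|F\cap\alpha|$. If $k\geq1$, put $\Xi_\alpha(k)=-1$ when $\alpha\in R(F)$, and $\Xi_\alpha(k)=i$ when $\alpha\in F_i\setminus R(F)$. None of these depends on $F$.
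\item If $\alpha<\beta$ and $k>\rho(\alpha,\beta)$, then $\Xi_\alpha(k)\in\{-1,\Xi_\beta(k)\}$.
\end{enumerate}
For $\alpha\neq\beta$, let $\Delta(\alpha,\beta)$ be the least $k$ with $\pos{\alpha}{k}\neq\pos{\beta}{k}$.

\begin{definition}[\cite{Cruz}]
Let $\langle D_i\rangle_{i<n}$ be a root-tail-tail $\Delta$-system of finite sets of equal size, with root $R$. It is \emph{$\emptyset$-captured at level $l$} if $\Xi_\alpha(l)=-1$ for $\alpha\in R$ and $\Xi_\alpha(l)=i$ for $\alpha\in D_i\setminus R$. It is \emph{$\Delta$-captured} at level $l$ if moreover $\Delta(D_i(a),D_{i'}(a))=l$ whenever $i\neq i'$ and $|R|\leq a<|D_i|$. Replacing $\Delta$ by $\rho$ in this equation defines \emph{$\rho$-captured}.
\end{definition}

Let $*$ be one of $\emptyset,\Delta,\rho$. A scheme over $\omega_1$ is \emph{$(\Part,n)$-$*$-capturing} if, for each uncountable family $\Sys$ of finite subsets of $\omega_1$ and each $P\in\Part$, there are infinitely many $l\in P$ at which some $n$ members of $\Sys$ are $*$-captured. The value $n=\omega$ means that this holds for all $2\leq n<\omega$. Requiring $n_l$ members instead of $n$ defines \emph{fully $\Part$-$*$-capturing}. In the following axioms, $\tau$ ranges over good types and $\Part$ over partitions compatible with $\tau$.
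\begin{description}
\item[$FCA^*(part)$] For all $\tau$ and $\Part$, some scheme of type $\tau$ is fully $\Part$-$*$-capturing.
\item[$CA_n^*(part)$] If $2\leq n'\leq n$ and $n'\leq n_l$ for all $l\geq 1$, then for each $\Part$ some scheme of type $\tau$ is $(\Part,n')$-$*$-capturing.
\item[$CA^*(part)$] All $CA_n^*(part)$ hold, and if $\langle n_l\rangle_l$ is non-decreasing and unbounded, then for each $\Part$ some scheme of type $\tau$ is $(\Part,\omega)$-$*$-capturing.
\end{description}
We drop $\Part$ and ``$(part)$'' when only $\Part=\{\omega\}$ is considered, and we also write $CA^*_\omega$ for $CA^*$.

For $h:\omega\to\omega\setminus\{0\}$, let $\mathfrak{ie}(h)$ be the least size of a set $X\subseteq\prod_kh(k)$ such that every $f\in\prod_kh(k)$ agrees infinitely often with some member of $X$. The optimal form of \cite[Theorem 3.8]{Cruz} is as follows.

\begin{theorem}\label{mainDelta}
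The following are equivalent.
\begin{enumerate}
\item $\mathfrak{ie}(h)\leq\omega_1$ for every $h$.
\item $FCA^\Delta(part)$.
\item $FCA^\Delta$.
\item $FCA^\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Under $\non(\mathcal N)=\omega_1$]\label{mainNull}
$CA^\Delta(part)$ holds.
\end{theorem}

\begin{theorem}\label{mainEmpty}
For $3\leq n\leq\omega$, each of the following is equivalent to the statements in Theorem \ref{mainAD}: $CA_n^\emptyset(part)$; $CA_n^\emptyset$; the existence of an $n$-$\emptyset$-capturing scheme of some good type.
\end{theorem}

By Corollary \ref{stick}, the stick principle therefore implies $CA^\emptyset(part)$. The first two theorems have the following consequences.

\begin{corollary}
If $\non(\mathcal M)=\omega_1$, then $FCA^\Delta(part)$ holds and there is an entangled set of reals. If $\non(\mathcal M)=\omega_1$ or $\non(\mathcal N)=\omega_1$, then some metric space of size $\omega_1$ has no uncountable monotone subspace. In the random model, $CA^\Delta(part)$ holds and $FCA^\emptyset$ fails.
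\end{corollary}
\begin{proof}
The functions eventually different from a given one form a meager set, so $\mathfrak{ie}(h)\leq\non(\mathcal M)$. By \cite[Theorems 5.7 and 5.12]{Cruz}, $FCA^\Delta$ gives the entangled set and $CA^\Delta$ gives the metric space. For $h(k)=2^k$, the functions agreeing infinitely often with a given one form a null set, so $\cov(\mathcal N)\leq\mathfrak{ie}(h)$. The random model satisfies $\non(\mathcal N)=\omega_1<\cov(\mathcal N)$.
\end{proof}

\section{Proof of Theorem \ref{mainAD}}\label{secAD}
The family below comes from \cite[Section 4]{Cruz}, and it is noted in \cite[Section 9]{Cruz} that $\emptyset$-capturing suffices for it. We include the argument for completeness.

\begin{proposition}\label{family}
Let $3\leq n\leq\omega$. If a scheme $\F$ of good type is $n$-$\emptyset$-capturing, then clause $(2)$ of Theorem \ref{mainAD} holds.
\end{proposition}
\begin{proof}
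For $k\geq1$, let $\Omega_k$ be the set of pairs $(k,\sigma)$ with $\sigma:n_k\to m_{k-1}$. Put
$$A^k_\alpha=\{(k,\sigma)\in\Omega_k:\Xi_\alpha(k)\geq0\text{ and }\sigma(\Xi_\alpha(k))=\pos{\alpha}{k-1}\}$$
and $A_\alpha=\bigcup_kA^k_\alpha$. This set is infinite, since $r_k=0$ infinitely often. By (S3), if $F\in\F_{k-1}$, then the sets $A^k_\alpha$ with $\alpha\in F$ are pairwise disjoint. So $\langle A_\alpha\rangle_{\alpha<\omega_1}$ is an AD family.

For $\delta<\omega_1$ and $Y\subseteq\delta+1$, let $T(Y,\delta)=\bigcup_k\bigcup\{A^k_\alpha:\alpha\in Y\cap(\delta)_{k-1}\}$. Note that $A_\delta=T(\{\delta\},\delta)$. If $\delta\in F\in\F_{k-1}$, then $T(Y,\delta)\cap\Omega_k$ is the disjoint union of the $A^k_\alpha$ with $\alpha\in Y\cap F$. For large $k$, one $F$ serves finitely many given $\delta$'s. Hence, modulo finite sets, $T(Y,\delta)$ depends only on $Y$ and preserves finite unions, intersections and differences. In particular, it almost contains $A_\alpha$ for $\alpha\in Y$ and is almost disjoint from all other $A_\alpha$. So the family is Jones.

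Let $X$ be $\omega_1$-like. Write it as a continuous increasing union of countable downward closed sets, and extend the order on each layer to a well-order. This identifies $X$ with $\omega_1$ in such a way that $x<_Xy$ implies $x<y$. By the previous paragraph, the sets $T_x=T(\{z:z\leq_Xx\},x)$ satisfy Definition \ref{codes}.

Finally, let $\nu$ be finite with $\F$ being $\nu$-$\emptyset$-capturing. Let $I_0,\dots,I_{\nu-1}\subseteq\omega_1$ be disjoint and uncountable, and suppose $A_\alpha\subseteq^*c(i)$ for $\alpha\in I_i$. After shrinking the $I_i$, there is $k_0$ such that $A^k_\alpha\subseteq c(i)$ for $k\geq k_0$ and $\alpha\in I_i$. Take uncountably many pairwise disjoint finite sets, each meeting every $I_i$. At infinitely many levels $l\geq k_0$, some $D_0,\dots,D_{\nu-1}$ among them are $\emptyset$-captured. Pick $\alpha_i\in D_i\cap I_i$, and pick $\sigma$ with $\sigma(i)=\pos{\alpha_i}{l-1}$ for $i<\nu$. Then $(l,\sigma)\in\bigcap_ic(i)$, so this intersection is infinite.
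\end{proof}

\begin{proof}[Proof of Theorems \ref{mainAD} and \ref{mainEmpty}]
Proposition \ref{emptyfinal} below shows that (1) implies $CA^\emptyset_n(part)$. This implies $CA_n^\emptyset$, which gives an $n$-$\emptyset$-capturing scheme, which gives (2) by Proposition \ref{family}. Clearly (2) implies (3). To get (4) from (2), code the disjoint union of $k+1$ copies of $\omega_1$. The sets $T_x$ then form $k+1$ mutually orthogonal chains of type $\omega_1$, and these form a gap because $A_x\subseteq T_x$. Lastly, by \cite[Section 6]{AT}, $\MA{k}$ implies that no $(k+1)$-gap consists of families of size at most $\omega_1$. So each of (3) and (4) implies (1).
\end{proof}

\section{Schemes from towers of partial functions}\label{sectowers}
A \emph{tower} is a sequence $\langle p_\xi\rangle_{\xi<\omega_1}$ of partial functions on a countable set such that $p_\eta\subseteq^*p_\xi$ and $\dom p_\xi\setminus\dom p_\eta$ is infinite whenever $\eta<\xi$. Fix a good type $\tau$.

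\begin{definition}
A \emph{frame} consists of integers $k_j,\lambda_j$ and non-empty finite sets $L_j\subseteq\omega$, for $j\in\omega$, such that, with $M_j=m_{k_j}$:
\begin{itemize}
\item $k_0=0$, $k_j<\lambda_j<\min L_j$ and $k_{j+1}=\max L_j$;
\item every $a<M_j$ equals $r_l$ for some $l\in(k_j,\lambda_j]$;
\item $r_l=M_j$ for every $l\in L_j$.
\end{itemize}
\end{definition}
Frames are built by recursion. Once $\lambda_j$ is chosen, $L_j$ can be any non-empty finite set of levels $l>\lambda_j$ with $r_l=M_j$. Given a frame, let $W_j=\prod_{l\in L_j}n_l$. For $w\in W_j$ and $l\in L_j$, put
$$d(w,l)=\sum_{l'\in L_j\cap l}w(l')(m_{l'-1}-M_j).$$
In a scheme of type $\tau$, we say that $\alpha$ \emph{rests at $j$} if $\Xi_\alpha(l)=-1$ for all $l\in L_j$. We say that $\alpha$ \emph{follows} $w\in W_j$ if, for all $l\in L_j$,
$$\Xi_\alpha(l)=w(l)\qquad\text{and}\qquad\pos{\alpha}{l-1}=\pos{\alpha}{\lambda_j}+d(w,l).$$

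\begin{theorem}\label{realize}
Fix a frame and a tower $\langle p_\xi\rangle_{\xi<\omega_1}$ on $\omega$ with $p_\xi(j)\in W_j$. There is a scheme of type $\tau$ over $\omega_1$ such that, for all $\alpha,\xi<\omega_1$:
\begin{enumerate}
\item if $\alpha<\omega\xi+\omega$, then $\alpha$ rests at almost all $j\notin\dom p_\xi$;
\item if $\alpha\geq\omega\xi+\omega$, then $\alpha$ follows $p_\xi(j)$ for almost all $j\in\dom p_\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
We single out some maps $M_j\to M_{j+1}$, called \emph{moves}. Each is a composition of maps $e_l^{i_l}$ for $k_j<l\leq k_{j+1}$. Taking all $i_l=0$ gives the move $\mathrm{id}$. For $a<M_j$ and $w\in W_j$, the move $e_{a,w}$ takes $i_l=1$ at the first $l>k_j$ with $r_l=a$, takes $i_l=w(l)$ for $l\in L_j$, and takes $i_l=0$ elsewhere.

The move $e_{a,w}$ fixes the numbers below $a$ and translates $[a,M_j)$. By level $\lambda_j$ this interval has been sent to numbers $\geq M_j$, so it is outside the root at each $l\in L_j$. Consequently, if $|G|=M_{j+1}$ and $e$ is a move, then $G[\ran e]\in\F(G)$, and in any scheme containing $G$:
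\begin{equation}\label{moves}
\begin{gathered}
G(b)\text{ rests at }j\text{ for }b<M_j,\\
G(e_{a,w}(b))\text{ follows }w\text{ for }a\leq b<M_j.
\end{gathered}
\end{equation}

By recursion on $\xi<\omega_1$ we define $j_\xi\in\omega$ and, for $j\geq j_\xi$, sets $F^\xi_j$ of size $M_j$ and moves $f^\xi_j$. We put $q_\xi(j)=w$ if $f^\xi_j=e_{a,w}$, and leave $q_\xi(j)$ undefined otherwise. The requirements are:
\begin{enumerate}[label=$(\alph*)$]
\item $F^\xi_j\setminus\omega\xi$ is a non-empty initial segment of $[\omega\xi,\omega\xi+\omega)$, and $\bigcup_jF^\xi_j=\omega\xi+\omega$.
\item $F^\xi_j=F^\xi_{j+1}[\ran f^\xi_j]$, and if $f^\xi_j=e_{a,w}$ then $a\leq|F^\xi_j\cap\omega\xi|$.
\item $q_\xi\subseteq^*p_\xi$, and $q_\xi=^*p_\xi$ if $\xi$ is a successor.
\item The scheme $\F^\xi=\bigcup_j\F(F^\xi_j)$ includes $\F^\eta$ for every $\eta<\xi$.
\end{enumerate}
For $\xi=0$, take $j_0=0$, $F^0_j=M_j$ and $f^0_j=\mathrm{id}$.

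Let $\xi>0$. Then $\mathcal G=\bigcup_{\eta<\xi}\F^\eta$ is a scheme over $\omega\xi$. For $j\geq j_\xi$ we shall choose a \emph{guide} $\eta_j<\xi$ and a proper initial segment $s_j$ of $F^{\eta_j}_j$ with $\omega\eta_j\in s_j$. We then put
$$F^\xi_j=s_j\cup[\,\omega\xi,\ \omega\xi+(M_j-|s_j|)\,).$$
There are two ways of passing from $j$ to $j+1$.
\begin{description}
\item[Copying] Put $\eta_{j+1}=\eta_j$ and $f^\xi_j=f^{\eta_j}_j$.
\item[Jumping to $\zeta<\xi$] This is allowed if $j\geq j_\zeta$, $s_j\sqsubseteq F^\zeta_j$ and $j\in\dom p_\xi\setminus\dom q_\zeta$. Put $\eta_{j+1}=\zeta$ and $f^\xi_j=e_{|s_j|,p_\xi(j)}$.
\end{description}
In both cases, $s_{j+1}$ consists of the first $f^\xi_j(|s_j|)$ elements of $F^{\eta_{j+1}}_{j+1}$. The move $f^\xi_j$ agrees with $f^{\eta_{j+1}}_j$ below $|s_j|$ and is a translation on $[|s_j|,M_j)$, which gives $(b)$.

When we copy, the move is even a translation on $[|s_j|-1,M_j)$, because $\omega\eta_j\in s_j$ and the guide satisfies $(b)$. Hence $\max s_{j+1}=\max s_j$. When we jump, $|s_{j+1}|\geq M_j$ and $F^\zeta_j\sqsubseteq F^\zeta_{j+1}$. Hence $F^\zeta_j\subseteq s_{j+1}$. In either case $s_{j+1}$ is again a proper initial segment of $F^{\eta_{j+1}}_{j+1}$ containing $\omega\eta_{j+1}$.

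The first guide $\eta$ is the predecessor of $\xi$ if there is one, and $0$ otherwise. Take $j_\xi\geq j_\eta$ so large that $\omega\eta+1\in F^\eta_{j_\xi}$ and $q_\eta\subseteq p_\xi$ from $j_\xi$ on. Let $s_{j_\xi}$ be the initial segment of $F^\eta_{j_\xi}$ with maximum $\omega\eta$.

\smallskip\noindent
\underline{Case 1}: $\xi=\eta+1$. Jump to $\eta$ whenever $j\in\dom p_\xi\setminus\dom q_\eta$, and copy otherwise. Then $q_\xi=^*p_\xi$. There are infinitely many jumps, so $\bigcup_js_j=\omega\xi$.

\smallskip\noindent
\underline{Case 2}: $\xi$ is a limit. Enumerate $\omega\xi$ as $\langle\gamma_t\rangle_{t\in\omega}$ and proceed in stages. At stage $t$, choose $\zeta<\xi$ which is at least the current guide and satisfies $\gamma_t<\omega\zeta+\omega$. Copy until reaching a $j$ such that jumping to $\zeta$ is allowed, $\gamma_t\in F^\zeta_j$, and $q_\zeta\subseteq p_\xi$ from $j$ on. Then jump to $\zeta$.

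Such a $j$ is reached. Indeed, $\max s_j$ stays constant while we copy, so it eventually belongs to $F^\zeta_j$. From then on $s_j\sqsubseteq F^\zeta_j$, by property (i) of $\mathcal G$. Moreover, $q_\zeta\subseteq^*p_\xi$ and $\dom p_\xi\setminus\dom q_\zeta$ is infinite. After all stages, $q_\xi\subseteq p_\xi$ and $\bigcup_js_j=\omega\xi$.

\smallskip
So $(c)$ holds in both cases. Since $\dom p_\xi$ is co-infinite, $f^\xi_j=\mathrm{id}$ infinitely often. At each such step $F^\xi_j\setminus\omega\xi$ grows, which gives $(a)$. For $(d)$, let $E\in\mathcal G$ and take $j$ with $E\subseteq s_j$. By (S1), $E\in\F(F^{\eta_j}_j)$. The increasing bijection from $F^{\eta_j}_j$ to $F^\xi_j$ fixes $s_j$, so $E\in\F(F^\xi_j)$. This completes the recursion.

Let $\F=\bigcup_\xi\F^\xi$, and let $\alpha\in[\omega\zeta,\omega\zeta+\omega)$. By $(a)$, $(b)$ and \eqref{moves}, for almost all $j$ the ordinal $\alpha$ follows $q_\zeta(j)$ if this is defined, and rests at $j$ otherwise. If $\zeta\leq\xi$, then $q_\zeta\subseteq^*p_\xi$, which proves (1). Suppose $\zeta>\xi$. By $(c)$ for $\xi+1$, the ordinal $\omega\xi+\omega\leq\alpha$ follows $p_\xi(j)$ for almost all $j\in\dom p_\xi$. By (S3), $\alpha$ rests at only finitely many of these $j$. So $\dom p_\xi\subseteq^*\dom q_\zeta$. Both $p_\xi$ and $q_\zeta$ are almost contained in $p_\zeta$, and (2) follows.
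\end{proof}

We now turn this into a criterion for capturing. Fix $K\subseteq\bigcup_jL_j$ and integers $2\leq\nu(l)\leq n_l$ for $l\in K$. A \emph{predictor} is a function $\psi$ on $K\times\omega$ with $\psi(l,c)\in\nu(l)$. It is \emph{blind} if it does not depend on $c$. We say that $w\in W_j$ \emph{meets} $\psi$ if
$$\forall b<m_{\lambda_j}\ \exists l\in K\cap L_j\ \big(\,w(l)=\psi(l,\,b+d(w,l))\,\big).$$

\begin{lemma}\label{criterion}
Let $\F$ be given by Theorem \ref{realize}. Suppose that for each predictor $\psi$ and each $\eta<\omega_1$, there is $\xi$ such that $p_\xi(j)$ meets $\psi$ for infinitely many $j\in\dom p_\xi\setminus\dom p_\eta$. Then for every uncountable family $\Sys$ of finite subsets of $\omega_1$, there are infinitely many $l\in K$ at which $\nu(l)$ members of $\Sys$ are $\Delta$-captured. If the hypothesis is assumed only for blind predictors, the conclusion holds with ``$\emptyset$-captured''.
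\end{lemma}
\begin{proof}
Refine $\Sys$ to an uncountable root-tail-tail $\Delta$-system with root $R$. We may assume that, for some $k$, every $D\in\Sys$ satisfies $D\subseteq(\max D)_k$, and that $\{\pos{\alpha}{k}:\alpha\in D\}$ does not depend on $D$.

Suppose that $D,D'\in\Sys$, $l>k$ and $\pos{\max D}{l-1}=\pos{\max D'}{l-1}$. Take $G,G'\in\F_{l-1}$ containing $\max D$ and $\max D'$ respectively. The increasing bijection $G\to G'$ carries $\F(G)$ to $\F(G')$ and $\max D$ to $\max D'$. So it carries $(\max D)_k$ to $(\max D')_k$, and hence $D$ to $D'$. Therefore
\begin{equation}\label{same}
\pos{D(a)}{k'}=\pos{D'(a)}{k'}\quad\text{for all }a<|D|\text{ and }k'<l.
\end{equation}

For $l\in K$, $c\in\omega$ and $i<\nu(l)$, let
$$\Sys(l,c,i)=\{D\in\Sys:\pos{\max D}{l-1}=c\text{ and }\Xi_\alpha(l)=i\text{ for all }\alpha\in D\setminus R\}.$$
Let $\psi(l,c)$ be the least $i$ for which this set is countable, or $0$ if there is none. Choose $\eta$ with $R\subseteq\omega\eta+\omega$, and let $\xi$ be given by the hypothesis. Choose $D\in\Sys$ whose tail is above $\omega\xi+\omega$ and which belongs to no countable set of the form $\Sys(l,c,i)$.

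For infinitely many $j$, the points of $R$ rest at $j$, the points of $D\setminus R$ follow $w=p_\xi(j)$, and $w$ meets $\psi$. Fix such a $j$ with $k_j\geq k$. Taking $b=\pos{\max D}{\lambda_j}$, we find $l\in K\cap L_j$ with $w(l)=\psi(l,c)$, where $c=\pos{\max D}{l-1}$. Thus $D\in\Sys(l,c,\psi(l,c))$, so this set is uncountable. By the definition of $\psi$, every $\Sys(l,c,i)$ is uncountable.

Pick $D_i\in\Sys(l,c,i)$ for $i<\nu(l)$, with increasing tails. These sets are $\emptyset$-captured at level $l$. Corresponding points of their tails have different positions at level $l$, and by \eqref{same} they have equal positions at all earlier levels. So the sets are $\Delta$-captured.

For the last assertion, delete the condition on $c$ from the definition of $\Sys(l,c,i)$. Then $\psi$ is blind, and the same argument gives $\emptyset$-captured sets.
\end{proof}

\section{$\Delta$-capturing and infinitely equal functions}\label{secdelta}
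Call $\langle g_\xi\rangle_{\xi<\omega_1}$ \emph{slow} if each $g_\xi\in\omega^\omega$ is non-decreasing and unbounded, $g_\xi(k)\leq k$ for all $k$, and $g_\xi(k)<g_\eta(k)$ for almost all $k$ whenever $\eta<\xi$. Slow sequences exist by the usual diagonalization. One can also keep each $g_\xi$ everywhere at most a prescribed non-decreasing unbounded function, which may depend on $\xi$.

Let $U_k$, for $k\in\omega$, be sets of finite sequences. A \emph{chain} is a sequence $\langle u_\xi\rangle_{\xi<\omega_1}$ in $\prod_kU_k$ such that $u_\eta(k)\sqsubseteq u_\xi(k)$ for almost all $k$ whenever $\eta<\xi$.

\begin{lemma}\label{stack}
Let $\langle g_\xi\rangle_\xi$ be slow, and let $z_\xi\in\prod_kZ_k$ for $\xi<\omega_1$. There is a chain in $\prod_kZ_k^{\leq k+1}$ such that $u_\xi(k)$ has length $k-g_\xi(k)+1$ and last term $z_\xi(k)$.
\end{lemma}
\begin{proof}
We use recursion, filling unspecified terms arbitrarily. For $\xi>0$, take $\eta_0\leq\eta_1\leq\cdots$ cofinal in $\xi$. Choose $t_0<t_1<\cdots$ such that $u_{\eta_0}(k)\sqsubseteq\dots\sqsubseteq u_{\eta_i}(k)$ and $g_\xi(k)<g_{\eta_i}(k)$ for all $k\geq t_i$. For $t_i\leq k<t_{i+1}$, let $u_\xi(k)$ be an extension of $u_{\eta_i}(k)$ with the required length and last term.
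\end{proof}

Partition $\omega$ into consecutive intervals $J_k$ with $|J_k|=k+1$.

\begin{lemma}\label{spread}
Let $X\subseteq\prod_jW_j$ be non-empty and of size at most $\omega_1$. There is a tower with $p_\xi(j)\in W_j$ and the following property. For all $x\in X$ and $\eta<\omega_1$, there is $\xi$ such that almost every $J_k$ contains some $j\in\dom p_\xi\setminus\dom p_\eta$ with $p_\xi(j)=x(j)$.
\end{lemma}
\begin{proof}
List $X$ as $\langle x_\xi\rangle_{\xi<\omega_1}$, repeating each element cofinally often. Apply Lemma \ref{stack} with $Z_k=\prod_{j\in J_k}W_j$ and $z_\xi(k)=x_\xi|_{J_k}$. For $t\leq k-g_\xi(k)$ and $j=J_k(t)$, let $p_\xi(j)$ be the value at $j$ of the term $u_\xi(k)(t)$. This defines a tower. Given $x$ and $\eta$, take $\xi>\eta$ with $x_\xi=x$, and use $j=J_k(k-g_\xi(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainDelta}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial.

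\smallskip\noindent
$(1)\Rightarrow(2)$. Fix a good type and a compatible partition, listed as $\langle P_t\rangle_{t\in\omega}$ with repetitions allowed. Build a frame in which $L_j$ consists of distinct levels
$$l(j,t,b)\in P_t\qquad(t\leq j,\ b<m_{\lambda_j}).$$
Apply (1) to $h(k)=|\prod_{j\in J_k}W_j|$. We get $X\subseteq\prod_jW_j$ of size at most $\omega_1$ such that each $f\in\prod_jW_j$ coincides with some $x\in X$ on infinitely many whole intervals $J_k$. Take the tower from Lemma \ref{spread} and the scheme from Theorem \ref{realize}.

Fix $t$, and let $K=P_t\cap\bigcup_jL_j$ and $\nu(l)=n_l$. Given a predictor $\psi$, define $f(j)\in W_j$ by recursion on $l\in L_j$:
$$f(j)(l)=\begin{cases}\psi(l,\,b+d(f(j),l))&\text{if }t\leq j\text{ and }l=l(j,t,b),\\0&\text{otherwise.}\end{cases}$$
This is legitimate because $d(f(j),l)$ involves only values below $l$. Then $f(j)$ meets $\psi$ for all $j\geq t$. Take $x\in X$ which coincides with $f$ on infinitely many $J_k$. Lemma \ref{spread}, applied to $x$, gives the hypothesis of Lemma \ref{criterion}. So the scheme is fully $\Part$-$\Delta$-capturing.

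\smallskip\noindent
$(4)\Rightarrow(1)$. Given $h$, choose a good type with $n_l\geq h(l)$ for $l\geq1$. This is possible because $m_{l-1}\geq l$ in any type, so all values $r_l<l$ are permitted. Take a fully $\emptyset$-capturing scheme of this type. Let $x_\alpha(l)=\Xi_\alpha(l)$ if $l\geq1$ and $0\leq\Xi_\alpha(l)<h(l)$, and let $x_\alpha(l)=0$ otherwise.

Suppose that $f\in\prod_lh(l)$ is eventually different from every $x_\alpha$. Then there are an uncountable $S$ and $l_0$ such that $f(l)\neq x_\alpha(l)$ for $\alpha\in S$ and $l\geq l_0$. Capturing $n_l$ singletons from $S$ at a level $l\geq l_0$ gives $\alpha\in S$ with $\Xi_\alpha(l)=f(l)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainNull}]
Fix a good type and a compatible $\Part$. Let $\langle P_t,\nu_t\rangle_{t\in\omega}$ list all pairs with $P_t\in\Part$ and $2\leq\nu_t\leq n_l$ for almost all $l$. Build a frame in which $L_j$ is a disjoint union of non-empty sets $L_{j,t}\subseteq\{l\in P_t:n_l\geq\nu_t\}$, for $t\leq j$, with
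$$m_{\lambda_j}(1-1/\nu_t)^{|L_{j,t}|}\leq2^{-j}.$$
Choose $x\in\prod_jW_j$ at random, taking the values $x(j)(l)$ independent and uniform in $\nu_t$ for $l\in L_{j,t}$. This Borel measure is atomless, so there is a non-null set $X$ of size $\omega_1$. Apply Lemma \ref{spread} and Theorem \ref{realize}.

Fix $t$, and let $K=\bigcup_{j\geq t}L_{j,t}$ and $\nu(l)=\nu_t$. Let $\psi$ be a predictor. For fixed $b$ and $l\in L_{j,t}$, the equality $x(j)(l)=\psi(l,b+d(x(j),l))$ has probability $1/\nu_t$, conditionally on all earlier values. So for $j\geq t$, the probability that $x(j)$ does not meet $\psi$ is at most $2^{-j}$. By the Borel--Cantelli lemma, there is $x\in X$ such that $x(j)$ meets $\psi$ for almost all $j$. Lemmas \ref{spread} and \ref{criterion} finish the proof.
\end{proof}

\section{$\emptyset$-capturing and Martin's axiom}\label{secempty}
Let $2\leq\nu<\omega$. A $\subseteq^*$-increasing $\omega_1$-sequence of partial functions from a countable set into $\nu$ is \emph{unavoidable} if every total function into $\nu$ agrees infinitely often with one of its terms. Such a sequence cannot be eventually constant modulo finite sets. So it has a cofinal subsequence which is a tower, and we call this an \emph{unavoidable $\nu$-tower}.

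\begin{theorem}\label{towerMA}
Let $2\leq n<\omega$. If there is no unavoidable $(n+1)$-tower, then $\MA{n}$ holds.
\end{theorem}

In the next four lemmas we assume that there is no unavoidable $(n+1)$-tower.

\begin{lemma}\label{trees}
Let $\langle u_\xi\rangle_\xi$ be a chain in $\prod_kU_k$, where each $U_k$ is finite. There are $V_k\in[U_k]^{\leq n}$ such that, for each $\xi$ and almost all $k$, some member of $V_k$ extends $u_\xi(k)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of pairs $(k,\sigma)$, where $\sigma$ is an $(n+1)$-tuple of pairwise incomparable members of $U_k$. Put $p_\xi(k,\sigma)=i$ if $\sigma(i)\sqsubseteq u_\xi(k)$. These partial functions are $\subseteq^*$-increasing, since the $U_k$ are finite. So some $f:\Omega\to n+1$ agrees with each of them only finitely often. Fix an uncountable $S$ and $k_0$ such that, for $\xi\in S$, there is no agreement at pairs $(k,\sigma)$ with $k\geq k_0$.

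For $k\geq k_0$, let $V_k$ be the set of maximal elements of $\{u_\xi(k):\xi\in S\}$. If $\sigma=\langle u_{\xi_i}(k)\rangle_{i\leq n}$ listed distinct members of $V_k$, with $\xi_i\in S$, then $f$ would agree with $p_{\xi_i}$ at $(k,\sigma)$ for $i=f(k,\sigma)$. Hence $|V_k|\leq n$. Since $S$ is cofinal in $\omega_1$, these sets work for every $\xi$.
\end{proof}

The next proof uses a Hausdorff gap in the same way as Sierpi\'nski's construction of a $\lambda'$-set (see \cite{Miller}).

\begin{lemma}\label{bounding}
$\mathfrak b>\omega_1$.
\end{lemma}
\begin{proof}
Otherwise, let $\langle f_\xi\rangle_{\xi<\omega_1}$ be an unbounded $<^*$-increasing sequence of strictly increasing functions. Choose a slow sequence with $g_\xi(f_\xi(i))\leq i$ for all $\xi$ and $i$. Then
\begin{equation}\label{bdd}
k\mapsto\min_{\xi\in S}g_\xi(k)\text{ is bounded for every uncountable }S\subseteq\omega_1.
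\end{equation}
Indeed, if for each $i$ the minimum exceeded $i$ at some $k_i$, then $i\mapsto k_i$ would bound all $f_\xi$ with $\xi\in S$.

Let $(a_\xi,b_\xi)_{\xi<\omega_1}$ be an $\omega_1$-$2$-gap on $\omega$. Apply Lemma \ref{stack} with $Z_k=\mathscr P(k)$ and $z_\xi(k)=a_\xi\cap k$, and then apply Lemma \ref{trees}. For $i\leq k$, put $H(k,i)=\{v(k-i):v\in V_k,\ |v|>k-i\}$. Then $|H(k,i)|\leq n$, and each $\xi$ satisfies $a_\xi\cap k\in H(k,g_\xi(k))$ for almost all $k$. The set
$$Q_i=\{y\subseteq\omega:y\cap k\in H(k,i)\text{ for almost all }k\}$$
has at most $n$ elements. So $\bigcup_iQ_i$ is countable, and there is $\gamma$ such that no $y\in\bigcup_iQ_i$ satisfies both $a_\gamma\subseteq^*y$ and $y\cap b_\gamma=^*\emptyset$.

Choose an uncountable $S\subseteq[\gamma,\omega_1)$ and $k_0$ such that every $\xi\in S$ satisfies
$$a_\gamma\setminus k_0\subseteq a_\xi,\qquad a_\xi\cap b_\gamma\subseteq k_0,\qquad\forall k\geq k_0\ \big(a_\xi\cap k\in H(k,g_\xi(k))\big).$$
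By \eqref{bdd}, there are $B\in\omega$ and $\xi_t\in S$ with $g_{\xi_t}(t)\leq B$ for all $t$. By compactness, a subsequence of $\langle g_{\xi_t},a_{\xi_t}\rangle_t$ converges pointwise to some $(g,y)$. The function $g$ is non-decreasing and bounded by $B$, so it is eventually equal to some $i$. The displayed conditions are closed, so they hold with $(g,y)$ in place of $(g_\xi,a_\xi)$. Thus $y\in Q_i$, $a_\gamma\subseteq^*y$ and $y\cap b_\gamma=^*\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{cover}
For $k\in\omega$, let $Z_k$ be finite, and let $\mathcal H_k\subseteq\mathscr P(Z_k)$ be non-empty and closed under subsets. Let $z_\xi\in\prod_kZ_k$ for $\xi<\omega_1$. Suppose that for each finite $E\subseteq\omega_1$, the set $z_E(k)=\{z_\xi(k):\xi\in E\}$ is in $\mathcal H_k$ for almost all $k$. Then there are $B^0_k,\dots,B^{n-1}_k\in\mathcal H_k$ such that each $\xi$ satisfies $z_\xi(k)\in\bigcup_{t<n}B^t_k$ for almost all $k$.
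\end{lemma}
\begin{proof}
Let $U_k$ be the set of injective sequences with range in $\mathcal H_k$. Call $u\in\prod_kU_k$ \emph{safe} if, for each finite $E$, we have $\ran u(k)\cup z_E(k)\in\mathcal H_k$ for almost all $k$. We build a chain of safe $u_\xi$ with $z_\xi(k)\in\ran u_\xi(k)$ for almost all $k$. The ranges of the sequences given by Lemma \ref{trees} are then as required.

At stage $\xi$, we first find a safe $v$ which extends each earlier $u_\eta$ at almost all $k$. For $\xi=0$, use empty sequences. Otherwise, take $\eta_0\leq\eta_1\leq\cdots$ cofinal in $\xi$. Choose $\theta_E(i)$ such that $\ran u_{\eta_i}(k)\cup z_E(k)\in\mathcal H_k$ for $k\geq\theta_E(i)$. By Lemma \ref{bounding}, some sequence $t_0<t_1<\cdots$ eventually dominates every $\theta_E$. We may assume that $u_{\eta_0}(k)\sqsubseteq\dots\sqsubseteq u_{\eta_i}(k)$ for $k\geq t_i$. Put $v(k)=u_{\eta_i}(k)$ for $t_i\leq k<t_{i+1}$, and $v(k)=\emptyset$ for $k<t_0$. This $v$ is as desired.

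Let $u_\xi(k)=v(k)^\frown z_\xi(k)$ if this sequence belongs to $U_k$, and let $u_\xi(k)=v(k)$ otherwise. The safety of $v$, applied to the sets $E\cup\{\xi\}$, gives both requirements on $u_\xi$.
\end{proof}

\begin{lemma}\label{pseudo}
$\mathfrak p>\omega_1$.
\end{lemma}
\begin{proof}
Let $\{X_\xi:\xi<\omega_1\}\subseteq[\omega]^\omega$ be closed under finite intersections. By Lemma \ref{bounding}, there is a partition of $\omega$ into non-empty finite intervals $I_k$ such that each $X_\xi$ meets almost all of them. Apply Lemma \ref{cover} with $z_\xi(k)=X_\xi\cap I_k$, where a family of subsets of $I_k$ is in $\mathcal H_k$ if some point of $I_k$ lies in all its members. We get $f_0,\dots,f_{n-1}\in\prod_kI_k$ such that each $X_\xi$ meets $\{f_t(k):t<n\}$ for almost all $k$.

Let $n'$ be least such that, for some infinite $C$, each $X_\xi$ meets $\{f_t(k):t\leq n'\}$ for almost all $k\in C$. We claim that $f_{n'}[C]$ is a pseudo-intersection. If not, then $C'=\{k\in C:f_{n'}(k)\notin X_\eta\}$ is infinite for some $\eta$. Each $X_\xi\cap X_\eta$ then meets $\{f_t(k):t<n'\}$ for almost all $k\in C'$. This is absurd if $n'=0$, and contradicts minimality otherwise.
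\end{proof}

\begin{proof}[Proof of Theorem \ref{towerMA}]
By Bell's theorem \cite{Bell}, $\mathfrak p>\omega_1$ implies $MA_{\omega_1}(\sigma\text{-centered})$. By the usual L\"owenheim--Skolem reduction, it suffices to show that every $\sigma$-$n$-linked order $\mathbb P$ of size at most $\omega_1$ is $\sigma$-centered. Write $\mathbb P=\bigcup_i\mathbb P_i$ with each $\mathbb P_i$ being $n$-linked. For finite $E\subseteq\mathbb P$, let
$$c(E)=\{i:E\text{ has a lower bound in }\mathbb P_i\}.$$
The map $c$ reverses inclusions, and
\begin{equation}\label{linked}
\bigcap_{t<n}c(E_t)\neq\emptyset\quad\text{implies}\quad c\Big(\bigcup_{t<n}E_t\Big)\neq\emptyset.
\end{equation}
An \emph{approximation} is a pair $(\pi,N)$, where $N\in\omega$ and $\pi:\mathbb P\to\mathbb P$ has finite range, such that $c(E)\neq\emptyset$ implies $c(E)\cap N\neq\emptyset$ for $E\subseteq\ran\pi$. It is \emph{correct} on a finite set $E$ if $c(\pi[E'])\cap N=c(E')\cap N$ for all $E'\subseteq E$.

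\smallskip\noindent
\underline{Claim}: There are approximations $(\pi_k,N_k)$, with $N_k$ increasing, such that on each finite set almost all of them are correct.

\smallskip
Identify the underlying set of $\mathbb P$ with a subset of $2^\omega$. For fixed $s$ and $N$, classify the tuples $\langle x_i\rangle_{i<s}$ from $\mathbb P$ by recording, for each $I\subseteq s$, the set $c(\{x_i:i\in I\})\cap N$ and whether $c(\{x_i:i\in I\})$ is empty. There are finitely many classes. Let $Q$ be a countable set containing the entries of a representative of each class, for all $s$ and $N$. Let $\Pi$ be the set of approximations $(\pi,N)$ such that $\ran\pi\subseteq Q$ and, for some $m$, $\pi(x)$ depends only on $x|_m$. Then $\Pi$ is countable.

Let $E$ be finite and non-empty. Take any $N$ so large that it meets each non-empty $c(E')$ with $E'\subseteq E$. Some $\pi$ depending on finitely many coordinates sends an enumeration of $E$ to the representative of its class and satisfies $\ran\pi=\pi[E]$. Then $(\pi,N)$ belongs to $\Pi$ and is correct on $E$. Thus the sets
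$$\{(\pi,N)\in\Pi:N\geq N'\text{ and }(\pi,N)\text{ is correct on }E\}$$
are infinite and form a filter base of size at most $\omega_1$. By Lemma \ref{pseudo} they have a pseudo-intersection, and a subsequence of it proves the claim.

\smallskip
Let $Z_k=\ran\pi_k\times\ran\pi_{k+1}$, and let $z_x(k)=(\pi_k(x),\pi_{k+1}(x))$ for $x\in\mathbb P$. Put $B\subseteq Z_k$ in $\mathcal H_k$ if
$$c(\dom B')\cap N_k\subseteq c(\ran B')\quad\text{for every }B'\subseteq B.$$
If the approximations with indices $k$ and $k+1$ are both correct on $E$, then $z_E(k)\in\mathcal H_k$. So Lemma \ref{cover} provides sets $B^t_k$. Now $\mathbb P$ is covered by the countably many sets
$$S=\Big\{x\in\mathbb P:\pi_{k_0}(x)=y\text{ and }z_x(k)\in\bigcup_{t<n}B^t_k\text{ for all }k\geq k_0\Big\},$$
where $k_0\in\omega$ and $y\in\ran\pi_{k_0}$. We show that each such $S$ is centered.

First, $c(\pi_k[S])\neq\emptyset$ for all $k\geq k_0$. This holds for $k_0$, since $\pi_{k_0}[S]\subseteq\{y\}$. If it holds for $k$, pick $i\in c(\pi_k[S])\cap N_k$, and let $S_t=\{x\in S:z_x(k)\in B^t_k\}$. Since $B^t_k\in\mathcal H_k$, we have $i\in c(\pi_{k+1}[S_t])$ for every $t<n$. By \eqref{linked}, $c(\pi_{k+1}[S])\neq\emptyset$.

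Now let $E\subseteq S$ be finite, and take $k\geq k_0$ with $(\pi_k,N_k)$ correct on $E$. Then $c(E)\cap N_k=c(\pi_k[E])\cap N_k\neq\emptyset$. So $E$ has a lower bound.
\end{proof}

We can now supply the implication used in Section \ref{secAD}.

\begin{proposition}\label{emptyfinal}
Let $3\leq n\leq\omega$. If $\MA{k}$ fails whenever $2\leq k<n$, then $CA^\emptyset_n(part)$ holds.
\end{proposition}
\begin{proof}
By Theorem \ref{towerMA}, there is an unavoidable $\nu$-tower for each finite $\nu$ with $3\leq\nu\leq n$. Deleting the value $2$ from an unavoidable $3$-tower and passing to a subsequence gives one for $\nu=2$.

Fix a good type and a compatible $\Part$. Let $\langle P_t,\nu_t\rangle_{t\in\omega}$ list all pairs such that $P_t\in\Part$, $2\leq\nu_t\leq n$, and $\nu_t\leq n_l$ for almost all $l$. Partition $\omega$ into infinite sets $C_t$, and take an unavoidable $\nu_t$-tower $\langle p^t_\xi\rangle_\xi$ on each $C_t$.

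We merge these into one tower, such that $p_\xi|_{C_t}$ has values in $\nu_t$ and $p_\xi|_{C_t}=^*p^t_\xi$. Let $p_0=\bigcup_tp_0^t$. For $\xi>0$, take $\eta_0\leq\eta_1\leq\cdots$ cofinal in $\xi$. Let $q_0=p_{\eta_0}$, and extend $q_i$ to $q_{i+1}$ by using $p_{\eta_{i+1}}$ outside $\dom q_i$. Then $q_i=^*p_{\eta_i}$. On $C_t$, let $p_\xi$ equal $q_t$ where this is defined, and $p^t_\xi$ elsewhere. Then $p_\xi|_{C_t}=^*p^t_\xi$. Moreover, $q_i|_{C_t}$ is contained in $p_\xi$ for $t\geq i$, and almost contained in it for $t<i$. Hence $p_{\eta_i}\subseteq^*p_\xi$.

Build a frame with $L_j=\{l_j\}$, where $l_j\in P_t$ and $n_{l_j}\geq\nu_t$ for $j\in C_t$. Identify $W_j$ with $n_{l_j}$ and apply Theorem \ref{realize}. Fix $t$, and let $K=\{l_j:j\in C_t\}$ and $\nu(l)=\nu_t$. Given a blind predictor $\psi$ and $\eta<\omega_1$, choose $f:C_t\to\nu_t$ with $f(j)\neq p_\eta(j)$ for $j\in\dom p_\eta$, and $f(j)=\psi(l_j,0)$ elsewhere. Some $p_\xi$ with $\xi\geq\eta$ agrees with $f$ infinitely often. Almost all of these agreements lie outside $\dom p_\eta$, and there $p_\xi(j)$ meets $\psi$. By Lemma \ref{criterion}, the scheme is $(\Part,\nu)$-$\emptyset$-capturing for every $\nu$ in our list.
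\end{proof}

\section{$\rho$-capturing and the $P$-ideal dichotomy}\label{secrho}
The axiom $CA^\rho$ behaves differently. Abraham and Todor\v{c}evi\'c \cite{AbT} showed that CH is consistent with the following dichotomy. For every $P$-ideal $\mathcal I$ of countable subsets of $\omega_1$, there is an uncountable $S\subseteq\omega_1$ such that either $[S]^\omega\subseteq\mathcal I$ or $[S]^\omega\cap\mathcal I=\emptyset$.

\begin{proposition}
Under this dichotomy, no scheme is $3$-$\rho$-capturing. In particular, CH does not imply $CA^\rho_3$.
\end{proposition}
\begin{proof}
Let $B_\beta=\{\alpha<\beta:\Xi_\alpha(\rho(\alpha,\beta))=0\}$. If $\beta<\gamma$, then $(\gamma)_k\cap(\beta+1)=(\beta)_k$ for $k\geq\rho(\beta,\gamma)$. So $\rho(\alpha,\beta)=\rho(\alpha,\gamma)$ for almost all $\alpha<\beta$, and $B_\gamma\cap\beta=^*B_\beta$. The sets $\beta\setminus B_\beta$ are therefore $\subseteq^*$-increasing, and together with the finite sets they generate a $P$-ideal.

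The dichotomy gives an uncountable $S$ such that either all the sets $S\cap B_\beta$ are finite, or all the sets $(S\cap\beta)\setminus B_\beta$ are finite. By the free set lemma, we may shrink $S$ so that the truth value of ``$\alpha\in B_\beta$'' is the same for all $\alpha<\beta$ in $S$. But if the singletons of $\alpha_0,\alpha_1,\alpha_2$ are $\rho$-captured, then $\alpha_0<\alpha_1<\alpha_2$, $\alpha_0\in B_{\alpha_1}$ and $\alpha_1\notin B_{\alpha_2}$.
\end{proof}

\section{Open questions}\label{secopen}
Theorems \ref{mainDelta} and \ref{mainNull} give two sufficient conditions for $CA^\Delta$, but no characterization.

\begin{problem}
Is $CA^\Delta$ equivalent to a statement about cardinal invariants of the continuum?
\end{problem}

In view of Theorem \ref{mainDelta}, and of the equivalence of $\Diamond$ with $\mathrm{CH}+\clubsuit$, we also ask:

\begin{problem}
Does $FCA^\Delta+CA^\rho$ imply the fully capturing axiom $FCA$ of \cite{Tod}?
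\end{problem}

\end{document}
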